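# Nonregular graphs with three eigenvalues: finiteness for bounded second or smallest eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a connected, nonregular, non-bipartite graph on $n$ vertices with exactly three distinct eigenvalues $\theta_0>\theta_1>\theta_2$. We prove that $n<4000\min\{\theta_1+1,-\theta_2\}^6$. Thus a bound on either $\theta_1$ or $|\theta_2|$ leaves only finitely many such graphs, whatever their number of valencies. We also determine all possible values $\theta_1<3$. In particular, the classification of Cheng, Greaves and Koolen for $\theta_1\le1$ extends to $\theta_1<2$, and no further.

## 1. Introduction

A connected regular graph with three distinct adjacency eigenvalues is strongly regular, and a connected bipartite one is complete bipartite. Let $\mathcal N$ be the class of the remaining connected graphs with exactly three distinct eigenvalues $\theta_0>\theta_1>\theta_2$. Recent work on this class can be found in [6, 7].

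### Previous results

To our knowledge, the best results on graphs in $\mathcal N$ with restricted $\theta_1$ or $\theta_2$ are as follows.

* Cheng, Greaves and Koolen [4] proved, with the help of a computer, that the only graphs in $\mathcal N$ with $\theta_1\le1$ are the Petersen cone and the Fano graph.
* Van Dam [5] classified the graphs in $\mathcal N$ with $\theta_2\ge-2$.
* Cheng, Gavrilyuk, Greaves and Koolen [3] proved finiteness for bounded $\theta_1$ among graphs in $\mathcal N$ with **two valencies**, and for fixed $\theta_2$ among cones over strongly regular graphs. For general graphs in $\mathcal N$ they bounded $n$ in terms of **both** $\theta_1$ and $\theta_2$.

These results do not give finiteness even for $\theta_1=2$ or for $\theta_2=-3$.

### New results

**Theorem A.** *Every $n$-vertex graph in $\mathcal N$ satisfies*
$$-\theta_2<7(\theta_1+1)^4,\qquad \theta_1+1<26\,\theta_2^4,\qquad n<4000\min\{\theta_1+1,-\theta_2\}^6 .$$
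*In particular, for every $c$, only finitely many graphs in $\mathcal N$ have $\theta_1\le c$ or $\theta_2\ge-c$.*

We have not optimised the constants, and we do not know the best exponent in the bound on $n$. It is at least 3: for every prime power $q$, Van Dam [5] constructed a graph in $\mathcal N$ with $n=2q^3+q^2+q$ and $\theta_1=-\theta_2=q$.

**Theorem B.** *The values $\theta_1<3$ attained in $\mathcal N$ are exactly $1$, $2$ and $(\sqrt{41}-1)/2$. Consequently, a connected nonregular graph with three distinct eigenvalues and $\theta_1<2$ is complete bipartite, the Petersen cone or the Fano graph.*

Our proofs use no computer. The classification in [4] is needed only for the last sentence of Theorem B.

Neumaier [8] proved that all but finitely many connected strongly regular graphs with a given smallest eigenvalue are complete multipartite graphs, Latin square graphs (block graphs of orthogonal arrays) or Steiner graphs (block graphs of Steiner 2-designs). Theorem A removes the regularity assumption.

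**Corollary C.** *Fix $c$. With finitely many exceptions, a connected graph with three distinct eigenvalues and $\theta_2\ge-c$ is complete bipartite, regular complete multipartite, a Latin square graph or a Steiner graph. The same holds for $\theta_1\le c$, with the last two families replaced by their complements.*

The proof of Theorem A has two main ingredients. The first is a pair of trace inequalities that limit how far the Perron vector can be from a constant vector (Lemma 3). The second is that a large entry of the Perron vector splits the vertices into a low class and a high class, which we analyse using the eigenprojections. As in [4], we also use the inertia bound and the Bell–Rowlinson bound.

## 2. Preliminaries

Throughout, $\Gamma\in\mathcal N$ has $n$ vertices, adjacency matrix $A$ and eigenvalues $s>r>-t$. Put
$$R=r+1,\quad P=rt,\quad a=P-r=r(t-1),\quad b=P+t=Rt,\quad S=s+t,\quad S'=s-r .$$

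We have $r>0$ and $t\ge\sqrt2$ by [3, Section 2]. By [5, Propositions 2 and 3], $s$ is an integer, and one of the following holds:

* $r$ and $t$ are integers;
* $r$ is irrational, $t=R$, $P$ is an integer and $n=2s+1$.

There is a positive $s$-eigenvector $\alpha$ with $(A-rI)(A+tI)=\alpha\alpha^{\top}$. Write $d_x$ for the valency of $x$, and $\nu_{xy}$ for the number of common neighbours of $x\ne y$. Then
$$d_x=\alpha_x^2+P,\qquad \nu_{xy}=\alpha_x\alpha_y-(t-r)A_{xy},\qquad \|\alpha\|^2=SS'. \tag{1}$$
Since $\alpha\alpha^\top$ is an integer matrix, $\alpha=\sqrt\omega\,z$, where $\omega$ is a positive integer and $z$ is a vector of positive integers with greatest common divisor 1. So the entries of $\alpha$ are at least 1, and distinct entries differ by at least 1.

Let $\Lambda=\max_x\alpha_x$. The maximum valency is $\Lambda^2+P$, so
$$s<\Lambda^2+P\le n-1. \tag{2}$$

Let $m$ and $m'$ be the multiplicities of $-t$ and $r$, respectively. The matrices
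$$G=rI-A+\frac{\alpha\alpha^\top}{S},\qquad G'=tI+A-\frac{\alpha\alpha^\top}{S'}$$
are $r+t$ times the orthogonal projections onto these two eigenspaces. They are therefore positive semidefinite, of ranks $m$ and $m'$. From $\operatorname{tr}A=0$ we get
$$(r+t)m=r(n-1)+s<R(n-1),\qquad (r+t)m'=t(n-1)-s<t(n-1). \tag{3}$$

Bell and Rowlinson [1] proved that if a graph on $n>4$ vertices has an eigenvalue other than $0,-1$ whose eigenspace has codimension $l$, then $n\le l(l+1)/2$. For $n>4$ this gives $n-1\le m(m+3)/2$ and $n-1\le m'(m'+3)/2$. By (3),
$$r+t<\tfrac12R(m+3),\qquad r+t<\tfrac12t(m'+3). \tag{4}$$

Part (i) of the next lemma is essentially [3, Lemma 3.1].

**Lemma 1.**

(i) *Every vertex $y$ satisfies $\alpha_y(\Lambda-\alpha_y)\le b-\min\{R,t\}$. Moreover $\Lambda\le b$.*

(ii) *Suppose $\Lambda^2\ge12b$, and put $\ell=10b/(9\Lambda)$. Then $\ell<\Lambda/10$, and the vertex set is the disjoint union of*
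$$L=\{y:\alpha_y<\ell\}\quad\text{and}\quad H=\{y:\alpha_y>\Lambda-\ell\}.$$

*Proof.* (i) Let $\alpha_x=\Lambda>\alpha_y$. Substituting (1) into $\nu_{xy}\le d_y-A_{xy}$ gives the inequality. Since $1\le\alpha_y\le\Lambda-1$, we also get $\Lambda-1\le\alpha_y(\Lambda-\alpha_y)\le b-1$.

(ii) We have $\ell\le10\Lambda/108<\Lambda/10$. Let $u=\min\{\alpha_y,\Lambda-\alpha_y\}$. Then $u(\Lambda-u)<b<0.09\Lambda^2$, so $u<\Lambda/10$. Hence $u<b/(0.9\Lambda)=\ell$. ∎

## 3. Two trace inequalities

Let $\bar\alpha$ be the mean of the entries of $\alpha$, and define
$$\alpha_0=\frac{\sum_x\alpha_x^2}{\sum_x\alpha_x}\le\Lambda,\qquad \kappa=\alpha_0^2,\qquad h=\mathbf 1-\frac{\alpha}{\alpha_0},\qquad N=\|h\|^2 .$$
The vector $h$ is the projection of $\mathbf 1$ onto $\alpha^\perp$. It is nonzero because Γ is nonregular. We have
$$\sum_xh_x=N,\qquad n-N=\frac{SS'}{\kappa}=\frac{n\bar\alpha}{\alpha_0}.$$
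Finally, put
$$\eta=\frac N{n-N},\qquad \theta=\frac{h^\top Ah}{N}\in[-t,r],\qquad p=P-\theta\in[a,b].$$

**Lemma 2.** *We have*
$$S'=\kappa+a+\eta p,\qquad S=\kappa+b+\eta p,\qquad p\le\alpha_0\Lambda, \tag{5}$$
$$N=\frac{\eta SS'}{\kappa},\qquad n=\frac{(1+\eta)SS'}{\kappa}<(1+\eta)\Big(\alpha_0+\frac b{\bar\alpha}\Big)^2. \tag{6}$$
*In particular, $n<4b^3$.*

*Proof.* Let $q=(\alpha_x^2)_x=(A-PI)\mathbf 1$. Since $h$ is orthogonal to the eigenvector $\alpha$,
$$h^\top q=h^\top(A-PI)h=-pN. \tag{7}$$
On the other hand,
$$h^\top q=SS'-(s-P)\frac{\sum_x\alpha_x}{\alpha_0}=(n-N)(\kappa-s+P).$$
So $s=\kappa+P+\eta p$, which gives the two equalities in (5). The inequality in (5) follows from
$$pN=\sum_xh_x\alpha_x(\alpha_0-\alpha_x)=\alpha_0\sum_xh_x^2\alpha_x\le\alpha_0\Lambda N .$$

The equalities in (6) are immediate. For the inequality, use $S'<S\le\kappa+(1+\eta)b$ and $1+\eta=\alpha_0/\bar\alpha$. Finally, $\bar\alpha\ge1$ and $\alpha_0\le\Lambda\le b$, so $n<b(2b)^2$. ∎

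**Lemma 3.** *We have*
$$N\left(\frac{p^2}{S^2}+\frac{(r-p/S)^2}{m}\right)\le rR+(p-a)\left(\frac{2b^2}{\kappa S}-1\right), \tag{8}$$
$$N\left(\frac{p^2}{S'^2}+\frac{(t+p/S')^2}{m'}\right)\le t(t-1)+(b-p)\left(1-\frac{2a^2}{\kappa S'}\right). \tag{9}$$

*Proof.* Let $\{\lambda,\lambda'\}=\{r,-t\}$, and put
$$D=s-\lambda',\qquad M=A-\lambda I-\alpha\alpha^\top/D.$$
Then $M$ is $-G$ or $G'$, and it satisfies $M\alpha=0$ and $MA=\lambda'M$.

Let $k=\operatorname{rank}M$, and write $M=\pm WW^\top$ with $W$ of size $n\times k$. The symmetric $k\times k$ matrix $B=W^\top\operatorname{diag}(h)W$ satisfies $\operatorname{tr}B^2\ge(\operatorname{tr}B)^2/k$. That is,
$$\sum_{x,y}h_xh_yM_{xy}^2\ \ge\ \frac1k\Big(\sum_xh_xM_{xx}\Big)^2=\frac{N^2}{k}\Big(\frac pD-\lambda\Big)^2, \tag{10}$$
where the equality uses (7).

To evaluate the left side, let $v=(h_x\alpha_x)_x=\alpha-q/\alpha_0$. Then $v^\top\alpha=-pN$ and $Mv=(P-\lambda')Mh/\alpha_0$. Hence
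$$v^\top Mv=\frac{(P-\lambda')^2}{\kappa}\,h^\top Mh=\frac{(P-\lambda')^2(\theta-\lambda)N}{\kappa}.$$
Since $A$ is a $0/1$ matrix with zero diagonal,
$$\begin{aligned}\sum_{x,y}h_xh_yM_{xy}^2&=(\theta+\lambda^2)N-\frac2D\,v^\top(A-\lambda I)v+\frac{(v^\top\alpha)^2}{D^2}\\&=(\theta+\lambda^2)N-\frac2D\,v^\top Mv-\frac{p^2N^2}{D^2}.\end{aligned}$$
Substituting in (10) and dividing by $N$ gives
$$N\left(\frac{p^2}{D^2}+\frac{(p/D-\lambda)^2}{k}\right)\le\lambda(\lambda+1)+(\theta-\lambda)\left(1-\frac{2(P-\lambda')^2}{\kappa D}\right).$$
For $\lambda=r$ this is (8), and for $\lambda=-t$ it is (9). ∎

## 4. The case $t\ge10R$

In this section assume $t\ge10R$. Then $r$ and $t$ are integers, $R\ge2$, $t\ge20$ and $n>P\ge20$. By (3),
$$m<Rn/t\le n/10.$$

The quadratic form of $A$ is positive definite on a subspace of dimension $n-m$, and it vanishes on the vectors supported on an independent set. So every independent set has size at most $m$. By (1),
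$$\{y:\alpha_y^2<t-r\}\ \text{ is independent, and hence has size at most } m. \tag{11}$$

Put $T=\max\{t,2R^2\}$.

**Lemma 4.** $\Lambda^2<6R^2T$.

*Proof.* We may assume $\Lambda^2\ge6R^2t\ge12b$. Take $\ell,L,H$ from Lemma 1. Then $\ell^2\le100t/486<t/4$. By (11), $L$ is independent and $|L|\le m$. Therefore
$$SS'=\|\alpha\|^2>0.9n\,(0.9\Lambda)^2.$$
Since $S'<\Lambda^2+b\le\frac{13}{12}\Lambda^2$, we obtain
$$\Lambda^2<n<\tfrac32S .$$

Fix $x$ with $\alpha_x=\Lambda$. Let $K$ be the set of its neighbours in $L$, and let $k=|K|$. We show that
$$0.6\Lambda<k<2R^2.$$
This gives $\Lambda^2<12R^4\le6R^2T$, as required.

*Upper bound on $k$.* We have $\Lambda\ell<0.15S$ and $k\ell^2<mt/4<Rn/4<\frac38RS$. Hence
$$-e_x^\top G\mathbf 1_K\ge0.85k,\qquad G_{xx}<r+\tfrac32,\qquad \mathbf 1_K^\top G\mathbf 1_K\le rk+\frac{k^2\ell^2}{S}\le k\big(r+\tfrac38R\big).$$
The Cauchy–Schwarz inequality for $G$ gives
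$$0.85^2k\le\big(r+\tfrac32\big)\big(r+\tfrac38R\big)<\tfrac{11}8R^2,$$
so $k<2R^2$.

*Lower bound when $\alpha$ is not constant on $H$.* Choose $x'\in H$ with $\alpha_{x'}$ minimal, and let $\Delta=\Lambda-\alpha_{x'}\ge1$. The vector $\delta=\Lambda\mathbf 1-\alpha$ is nonnegative, is at most $\Delta$ on $H$, and is at most $\Lambda$ on $L$. Since $(A\delta)_y=\Lambda(\alpha_y^2+P)-s\alpha_y$,
$$(A\delta)_x-(A\delta)_{x'}=\Delta\big(\Lambda(\Lambda+\alpha_{x'})-s\big).$$
The left side is at most the sum of $\delta_y$ over the neighbours $y$ of $x$ that are not neighbours of $x'$. By (1), there are $d_x-\nu_{xx'}\le\Lambda\Delta+b$ such vertices. So the left side is at most $k\Lambda+\Delta(\Lambda\Delta+b)$, and
$$k\Lambda\ge\Delta\,(2\Lambda\alpha_{x'}-s-b).$$
By (2), $2\Lambda\alpha_{x'}-s-b>1.8\Lambda^2-\Lambda^2-2b>0.6\Lambda^2$. Thus $k>0.6\Lambda$.

*Lower bound when $\alpha$ is constant on $H$.* Now $L\neq\emptyset$, because Γ is nonregular. All neighbours of a vertex $y\in L$ lie in $H$, so
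$$s\alpha_y=\Lambda(\alpha_y^2+P).$$
The two roots of this quadratic equation in $\alpha_y$ have product $P>\ell^2$. Hence $\alpha$ takes a single value $\beta$ on $L$.

The equation $(A\alpha)_x=s\Lambda$ reads
$$k(\Lambda-\beta)=\Lambda(d_x-s).$$
So $k$ is the same for all $x\in H$, and the partition $\{H,L\}$ is equitable. Its quotient matrix has trace $d_x-k$ and negative determinant, so its eigenvalues are $s$ and $-t$. Thus $d_x-s=k-t$, and substituting gives $k=t\Lambda/\beta>\Lambda$. ∎

**Proposition 5.** *If $t\ge10R$, then $t<7R^4$ and $n<95R^6$.*

*Proof.* We first show that
$$n<13.5R^2T. \tag{12}$$

*Case 1: $\kappa S\ge2b^2$.* The right side of (8) is at most $rR$. By Cauchy–Schwarz, the left side is at least $Nr^2/(m+1)$. So
$$N\le2(m+1)<n/5+2<n/3,$$
and $\eta<\frac12$. By (5), $S<\kappa+\frac32b$. Together with $\kappa S\ge2b^2$, this forces $\kappa>\frac34b$. By (6), Lemma 4 and $b\le R^2T/2$,
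$$n<\frac32\cdot\frac{(\kappa+\frac32b)^2}{\kappa}<\frac32(\kappa+6b)<13.5R^2T .$$

*Case 2: $\kappa S<2b^2$.* Since $S>\kappa+b$, we have $\kappa<b$. Drop the second term on the left of (8), multiply by $\kappa S$, and use (6):
$$\eta S'p^2\le rR\,\kappa S+(p-a)(2b^2-\kappa S)\le2b^2\max\{rR,\,p-a\}.$$
Now $rR\le a/4\le p^2/(4a)$. Also $p-a\le p^2/(4a)$, because $(p-2a)^2\ge0$. Since $S'>(1+\eta)a$ and $b/a\le40/19$, it follows that
$$\eta(1+\eta)<\frac{b^2}{2a^2}<2.22,$$
and so $\eta<1.1$.

By (11), $\bar\alpha>0.9\sqrt{t-r}>0.85\sqrt t$. Also $\alpha_0<\sqrt b\le R\sqrt{t/2}$. Therefore (6) gives
$$n<2.1\Big(\frac1{\sqrt2}+\frac1{0.85}\Big)^2R^2t<8R^2t .$$
This proves (12).

If $t\ge2R^2$, then $m<Rn/t<13.5R^3$, and (4) gives $t<6.75R^4+1.5R<7R^4$. So $t\le T<7R^4$ in all cases, and (12) gives $n<95R^6$. ∎

## 5. The case $r\ge10t$

**Proposition 6.** *If $r\ge10t$, then $R<26t^4$ and $n<1300t^6$.*

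*Proof.* Here $r$ and $t$ are integers with $t\ge2$ and $r\ge20$. Hence
$$b\le2.1a,\qquad t(t-1)\le\frac a{10},\qquad m'<\frac{tn}{r+t}\le\frac n{11}.$$
It suffices to prove that
$$n<50tb=50Rt^2. \tag{13}$$
Indeed, (13) gives $m'<50t^3$. Then (4) gives $R<25t^4+1.5t<26t^4$, and (13) gives $n<1300t^6$.

*Case 1: $\kappa S'\le2a^2$.* Since $S'>\kappa+a$, we have $\kappa<a\le p$. By (9),
$$Np^2\le t(t-1)S'^2. \tag{14}$$
As $N>\eta S'^2/\kappa$, this gives $\eta p<t(t-1)\le a/10$. So $\eta<0.1$, and (5) gives $S'<2.1a$ and $S<2.1b$.

Using (14) again,
$$\sqrt N<2.1\sqrt{t(t-1)}<2.1t-1.$$
One entry of $h$ equals $1-\Lambda/\alpha_0$, so $\Lambda\le(1+\sqrt N)\alpha_0<2.1t\alpha_0$. By (5), $a\le p\le\alpha_0\Lambda<2.1t\kappa$. Thus
$$n=\frac{(1+\eta)SS'}{\kappa}<1.1\cdot2.1^3\,tb<11tb .$$

*Case 2: $\kappa S'>2a^2$.* Since $b-p\le r+t$, inequality (9) gives $Nt^2/m'\le t^2+r$. With $w=t/(r+t)\le\frac1{11}$, we get
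$$\frac Nn<\frac{t^2+r}{t(r+t)}=w+\frac{1-w}{t}\le\frac{1+w}2\le\frac6{11}.$$
Hence $\eta<1.2$.

**Claim.** $\kappa<12tb$.

Suppose not. Then $\Lambda^2\ge\kappa\ge12tb\ge24b$, and we take $\ell,L,H$ from Lemma 1. We have $\ell/\alpha_0\le10b/(9\kappa)<0.05$, so $h_y>0.95$ for all $y\in L$. Consequently $|L|\le N/0.95^2<0.61n$, and
$$|H|>0.39n. \tag{15}$$

Put $\varepsilon=1/(3t)$. For $x,y\in H$,
$$\frac{\alpha_x\alpha_y}{S'}>\frac{(\Lambda-\ell)^2}{\Lambda^2+b}>\frac{\Lambda^2-3b}{\Lambda^2+b}>1-\frac{4b}{\Lambda^2}\ge1-\varepsilon .$$
So on $H\times H$ the diagonal entries of $G'$ are at most $t-1+\varepsilon$, and the off-diagonal entries are at most $\varepsilon$. The entries at distinct nonadjacent vertices are at most $-(1-\varepsilon)$.

Let $x\in H$, let $K$ be the set of non-neighbours of $x$ in $H\setminus\{x\}$, and let $k=|K|$. Cauchy–Schwarz for $G'$, applied to $e_x$ and $\mathbf 1_K$, gives
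$$k^2(1-\varepsilon)^2\le(t-1+\varepsilon)\big(k(t-1)+k^2\varepsilon\big).$$
This simplifies to
$$k\big(1-(t+1)\varepsilon\big)\le(t-1)(t-1+\varepsilon).$$
Since $(t+1)\varepsilon\le\frac12$ and $\varepsilon\le(t-1)/6$, we get $k\le\frac73(t-1)^2$.

Let $C$ be the principal submatrix of $A+tI-J$ on $H$, where $J$ is the all-ones matrix. Its rank is at most $m'+2$. Its diagonal entries are $t-1$, and its off-diagonal entries are $-1$ at nonadjacent pairs and $0$ elsewhere. So
$$\operatorname{tr}C=(t-1)|H|,\qquad \operatorname{tr}C^2\le\tfrac{10}3(t-1)^2|H| .$$
From $(\operatorname{tr}C)^2\le\operatorname{rank}C\cdot\operatorname{tr}C^2$ we obtain
$$|H|\le\tfrac{10}3(m'+2)<\tfrac{10}{3}\big(\tfrac n{11}+2\big).$$
With (15), this gives $n<80$. But $n>\Lambda^2\ge24b>1000$. This contradiction proves the claim.

By (5), $S'\le\kappa+a+1.2b\le\kappa+3.52a$. Together with $\kappa S'>2a^2$, this forces $\kappa>0.49a$, and so $S'/\kappa<8.2$. Since $S'<S\le\kappa+2.2b$,
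$$\frac{SS'}\kappa\le S'+2.2b\,\frac{S'}{\kappa}<\kappa+21b<22.5\,tb .$$
By (6), $n<2.2\cdot22.5\,tb<50tb$. This proves (13). ∎

## 6. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Let $\mu=\min\{R,t\}$. Note that $R>1.6$, because $r(r+1)$ is a positive integer.

If $t<10R$, then $t<7R^4$ trivially. If $r<10t$, then $R\le10t$, since either $r,t$ are integers or $R=t$; hence $R<26t^4$. Together with Propositions 5 and 6, this proves the first two inequalities.

The same propositions give $n<1300\mu^6$ when $t\ge10R$ or $r\ge10t$. Otherwise $b=Rt\le10\mu^2$, and Lemma 2 gives $n<4b^3\le4000\mu^6$. ∎

*Proof of Corollary C.* Theorem A deals with nonregular graphs. A strongly regular graph with irrational eigenvalues has order $(2\theta_1+1)^2=(2\theta_2+1)^2$, which is bounded. For integral $\theta_2\ge-c$, apply Neumaier's theorem. For integral $\theta_1\le c$, either the graph is complete multipartite, or its complement is a connected strongly regular graph with smallest eigenvalue $-1-\theta_1$. In the latter case apply Neumaier's theorem to the complement. ∎

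## 7. Proof of Theorem B

The values 1 and 2 are attained by the cones over the Petersen graph and the $4\times4$ grid. The value $(\sqrt{41}-1)/2$ is attained on 43 vertices, by a construction of de Caen, van Dam and Spence [2].

It remains to exclude all other irrational values $r<3$; the last sentence of the theorem then follows from [4]. So assume that
$$t=r+1,\qquad n=2s+1,\qquad P=r(r+1)\in\{1,3,4,5,7,8,9,11\}.$$
The numbers $a,b=P+\frac12\mp\frac12\sqrt{4P+1}$ are irrational, with $a+b=2P+1$ and $ab=P^2$.

### 7.1. General constraints

Let $M_j=\sum_x\alpha_x^j$. From (1) and $A^2+A-PI=\alpha\alpha^\top$ we get
$$M_0=2s+1,\quad M_2=s^2+s-P,\quad M_3=(s-P)M_1,\quad M_1^2=M_4+(2P+1)M_2+P^2M_0. \tag{16}$$
The third identity evaluates $\alpha^\top A\mathbf 1$ in two ways, and the fourth sums all entries of the matrix equation. Since $M_2=(s-P+a)(s-P+b)$, these identities give
$$\begin{aligned}&\frac12\sum_{x,y}(\alpha_x-\alpha_y)^2(\alpha_x\alpha_y-a)(\alpha_x\alpha_y-b)\\&\qquad=(M_4M_2-M_3^2)-(a+b)(M_3M_1-M_2^2)+ab(M_2M_0-M_1^2)=0.\end{aligned}$$
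The terms with $\alpha_x\ne\alpha_y$ are nonzero, so both signs occur among them. Therefore:

**(F1)** $\alpha$ takes at least three values, and some two distinct values have product in $(a,b)$.

The number of closed walks of length three at $x$ is even, so:

**(F2)** $(A^3)_{xx}=(s-1)\alpha_x^2-P$ is even for every $x$.

Write $\alpha=\sqrt\omega\,z$ as in Section 2. Let $U$ be the set of entries of $z$, let $k=\max U$, let $Z_j=\sum_xz_x^j$, and let $n_i$ be the number of entries of $z$ equal to $i$.

**(F3)** $\omega j(k-j)\le P$ for all $j\in U$, and $2P<s<\omega k^2+P$.

The first inequality is Lemma 1(i). The others say that $s$ lies strictly between the average valency $P+M_2/n$ and the maximum valency.

If $|U|=3$, let $e_1,e_2,e_3$ be the elementary symmetric functions of $U$. Then $Z_3-e_1Z_2+e_2Z_1-e_3n=0$, which by (16) becomes
$$(s-P+\omega e_2)Z_1=e_1(s^2+s-P)+\omega e_3(2s+1). \tag{17}$$

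### 7.2. Odd $P$

By (F2), $s$ is even, and $\omega$ and all elements of $U$ are odd. By (F1) and (F3), $\omega=1$, and either $U=\{1,3,5\}$ with $P\in\{7,9,11\}$, or $U=\{1,5,7\}$ with $P=11$.

For $P=9$ we have $(a,b)\subset(6,13)$, and for $P=11$ we have $(a,b)\subset(8,15)$. In both cases (F1) fails.

Let $P=7$. Odd squares are $1$ modulo $8$, so $s^2+s-7\equiv2s+1\pmod 8$. As $s$ is even, $8\mid s$, and (F3) gives $s\in\{16,24\}$. Equation (17) reads
$$(s+16)Z_1=9s^2+39s-48,$$
so $Z_1=90$ or $Z_1=759/5$. But $Z_1$ is a sum of an odd number of odd integers, a contradiction.

### 7.3. The possible values of $\omega$ for $P\in\{4,8\}$

By (F1) and (F3), $2\omega\le P$. For $P=8$ we also use a Bruck–Ryser type condition. Conditions of this kind are due to [2]; we include the short argument that we need.

Let $P=8$. On the $2s$-dimensional rational space $z^\perp$, the self-adjoint map $F=2A+I$ satisfies $F^2=33I$. So $z^\perp$ is an orthogonal sum of $s$ planes $\langle u,Fu\rangle$. Each plane has Gram determinant $33(u^\top u)^2-(u^\top Fu)^2$, which is the negative of a norm from $\mathbb Q(\sqrt{33})$. The product of these determinants with $z^\top z=(n^2-33)/(4\omega)$ is a rational square. Hence $(-1)^s\omega$ is a norm.

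Now $-1$ is not a norm, since 33 is not a sum of two rational squares. The numbers $3=6^2-33$ and $-2=(5^2-33)/4$ are norms, so $-3$ and $2$ are not. If $\omega\in\{1,3\}$, then $s$ is odd by (F2), which is therefore impossible. If $\omega=2$, then $s$ must be odd.

We are left with
$$(P,\omega)\in\{(4,1),(4,2),(8,2),(8,4)\},\qquad s\text{ odd if }(P,\omega)=(8,2).$$
By (F1) and (F3), if $P/\omega=2$ then $U=\{1,2,3\}$. If $P/\omega=4$, then $U=\{1,4,5\}$ or $U\subseteq\{1,2,3,4\}$.

### 7.4. The cases $P/\omega=2$ and $U=\{1,4,5\}$

By (17), $s-P+\omega e_2$ divides the value of the right side at $s=P-\omega e_2$. In each case this leaves at most one value of $s$.

| $(P,\omega)$ | $U$ | divisibility | range from (F3) | solution |
|---|---|---|---|---|
| $(4,1)$ | $\{1,4,5\}$ | $s+25$ divides $4980=2^2\cdot3\cdot5\cdot83$ | $8<s<29$ | none |
| $(8,2)$ | $\{1,4,5\}$ | $s+50$ divides $20460=2^2\cdot3\cdot5\cdot11\cdot31$ | $16<s<58$ | $s=43$ |
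| $(8,4)$ | $\{1,2,3\}$ | $s+36$ divides $5808=2^4\cdot3\cdot11^2$ | $16<s<44$ | $s=30$ |
| $(4,2)$ | $\{1,2,3\}$ | $s+18$ divides $1392=2^4\cdot3\cdot29$ | $8<s<22$ | $s=11$ |

If $s=43$, then $(n,Z_1,Z_2)=(87,240,942)$. So $4n_5=\sum_x(z_x-1)(z_x-4)=90$, which is impossible.

If $s=30$, then $4Z_2=922$, which is impossible.

If $s=11$, then $(n,Z_1,Z_2)=(23,36,64)$, so $(n_1,n_2,n_3)=(11,11,1)$. The vertex with $z_x=3$ has valency 22, so it is adjacent to all others. A vertex with $z_x=1$ has six neighbours, whose $z$-values sum to 11, so exactly two of them have value 1. Thus Γ has an induced 2-regular subgraph on 11 vertices. The second largest eigenvalue of this subgraph, counted with multiplicity, is at least
$$2\cos(2\pi/11)>1.68>(\sqrt{17}-1)/2=r.$$
This contradicts interlacing.

### 7.5. The case $P/\omega=4$ and $U\subseteq\{1,2,3,4\}$

Here $Z_4-10Z_3+35Z_2-50Z_1+24n=0$, and we substitute (16) into this equation.

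For $(P,\omega)=(4,1)$ we get
$$(Z_1-5s-5)^2+(s-4)^2=137.$$
Since $s>8$, this forces $s=15$ and $Z_1\in\{76,84\}$. Then
$$6n_4=\sum_x(z_x-1)(z_x-2)(z_x-3)=22Z_1-1602\in\{70,246\}.$$
So either $n_4$ is not an integer, or $n_4=41>31=n$. Both are impossible.

For $(P,\omega)=(8,2)$ we get
$$(Z_1-5s-10)^2=\tfrac12(592+83s-3s^2),$$
where $s\ge17$ is odd. For $s=17,19,\dots,33$ the right side equals
$$568,\ 543,\ 506,\ 457,\ 396,\ 323,\ 238,\ 141,\ 32,$$
none of which is a square. For $s\ge35$ it is negative. This completes the proof of Theorem B. ∎

## References

1. F. K. Bell and P. Rowlinson, On the multiplicities of graph eigenvalues, *Bull. London Math. Soc.* 35 (2003), 401–408.
2. D. de Caen, E. R. van Dam and E. Spence, A nonregular analogue of conference graphs, *J. Combin. Theory Ser. A* 88 (1999), 194–204.
3. X.-M. Cheng, A. L. Gavrilyuk, G. R. W. Greaves and J. H. Koolen, Biregular graphs with three eigenvalues, *European J. Combin.* 56 (2016), 57–80; arXiv:1412.6971.
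4. X.-M. Cheng, G. R. W. Greaves and J. H. Koolen, Graphs with three eigenvalues and second largest eigenvalue at most 1, *J. Combin. Theory Ser. B* 129 (2018), 55–78; arXiv:1506.02435.
5. E. R. van Dam, Nonregular graphs with three eigenvalues, *J. Combin. Theory Ser. B* 73 (1998), 101–118.
6. G. Greaves and J. Yip, The coherent rank of a graph with three eigenvalues, arXiv:2406.17395.
7. G. Greaves and J. Yip, Graphs with three eigenvalues from group divisible designs, arXiv:2610.21724.
8. A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, *Arch. Math.* 33 (1979), 392–400.
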